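\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\D}{{\cal D}}
\newcommand{\Sd}{{\cal S}_{\downarrow}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\Large\bf Local Limit Theorems for the Maximum and the Ladder
Heights of a Random Walk with Infinite Mean}

{\small {\bf Abstract.}
We study the point probabilities of the maxima of an integer-valued
random walk whose steps have infinite mean, without assuming any local
regularity of the steps. For an oscillating walk attracted to a stable
law with index $\alpha$ and positivity parameter $\rho$, we find the exact
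order of the renewal sequence of the ascending ladder heights. This gives
a necessary and sufficient condition on the steps for the strong renewal
theorem for ladder heights and for the local limit theorem for the
maximum. Both theorems always hold if $\alpha(1+\rho)>1$, and this
threshold is sharp.

For a walk drifting to $-\infty$, we show that the point probabilities of
the supremum are subexponential and almost decreasing if and only if an
explicit sequence is, and that the two are then equivalent. Here the left
tail need not be regularly varying, nor obey the strong renewal theorem.

\medskip
\noindent{\bf Keywords}: maximum of a random walk, ladder heights, strong
renewal theorem, local limit theorem, subexponential sequence}

\section{Introduction}

Consider a random walk $S_0=0$, $S_n=\xi_1+\cdots+\xi_n$, whose steps are
independent copies of an integer-valued random variable $\xi$. Write
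$f(x)=\P\{\xi=x\}$, $\overline F(x)=\P\{\xi>x\}$, $\xi^-=\max\{-\xi,0\}$ and
$$
m(x)=\E\min\{\xi^-,x\},\qquad M_n=\max_{0\le k\le n}S_k,\qquad
M=\sup_{n\ge0}S_n .
$$
Let $v_0(x)={\bf I}\{x=0\}$ and
$$
v_n(x)=\P\{S_1>0,\ldots,S_n>0,\ S_n=x\},\qquad
v(x)=\sum_{n\ge0}v_n(x),\qquad V(x)=\sum_{y\le x}v(y).
$$
By duality, $v$ is the renewal sequence of the strict ascending ladder
heights, and
\begin{equation}\label{duality}
\P\{M=x\}=\P\{M=0\}\,v(x),\qquad
\P\{M_n=x\}=\sum_{k=0}^n v_k(x)\,\P\{M_{n-k}=0\}.
\end{equation}

Denisov, Foss and Korshunov \cite{DFK} found the asymptotics of
$\P\{M>x\}$ when $\E\xi^-=\infty$ and $m$ is regularly varying. Our aim is
to describe the point probabilities (\ref{duality}) when the mean is
infinite, both for walks that drift to $-\infty$ and for walks that oscillate.

If the mean is finite and negative, Blackwell's theorem smooths out the
irregularities of $f$. For instance,
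$\P\{M=x\}\sim\overline F(x)/|\E\xi|$ for an aperiodic walk with
regularly varying $\overline F$, see \cite{BD,AK}. If the mean is
infinite, the irregularities may survive. For positive steps with a
regularly varying tail of index $-\alpha$, Garsia and Lamperti \cite{GL}
proved the {\it strong renewal theorem}, that is, the local asymptotics of
the renewal sequence, for $1/2<\alpha<1$. For $\alpha\le1/2$ it can fail.
Sufficient conditions are given in \cite{D97,Chi}, and a necessary and
sufficient one was found by Caravenna and Doney \cite{CD}. These results
do not settle the question for maxima, because the local behaviour of the
ladder height distribution is itself unknown.

We need two definitions.

\begin{Definition}
A function $I(x,\delta)\ge0$ is {\em negligible with respect to} $w(x)$ if
$$
\lim_{\delta\downarrow0}\limsup_{x\to\infty}I(x,\delta)/w(x)=0 .
$$
\end{Definition}

\begin{Definition}
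The walk satisfies the {\em condition} (S) if $\xi$ has maximal span $1$ and
$S_n/a_n$ converges weakly to a stable law of index $\alpha\in(0,2)$ whose
L\'evy measure charges both half-lines, this law being symmetric if
$\alpha=1$.
\end{Definition}

Under (S), the function $A(x)=1/\P\{|\xi|>x\}$ is regularly varying with
index $\alpha$, and we normalize $a_n$ by $A(a_n)\sim n$. The limit
$\rho=\lim\P\{S_n>0\}$ lies in $(0,1)$, and $\alpha\rho<1$. The function
$V$ is regularly varying with index $\alpha\rho$, so the strong renewal
theorem for ladder heights reads
\begin{equation}\label{SRT}
v(x)\sim\alpha\rho\,\frac{V(x)}{x}\quad\mbox{as }x\to\infty .
\end{equation}
It follows from \cite{GL} when $\alpha\rho>1/2$. Wachtel \cite{W} proved
that (\ref{SRT}) is equivalent to the local limit theorem for $M_n$. He
also gave sufficient conditions for it and an example where it fails.
Other sufficient conditions are due to Chi \cite{Chi}. As far as we know,
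a necessary and sufficient condition on the steps has not been found.

Let $K$ be the smallest non-negative integer such that
\begin{equation}\label{K}
\alpha(K+1+\rho)>1 .
\end{equation}
For $b$ in the set of scales $\D=\{1,2,4,8,\ldots\}$, put
$$
\Lambda_b(x)=\sum_{k=1}^K A(b)^k\,
\P\Bigl\{|S_k-x|\le b<\min_{i\le k}|\xi_i|\Bigr\},\qquad
R(x,y)=\sum_{b\in\D,\ b\le y}\frac{V(b)}{b}\,\Lambda_b(x).
$$
Thus $R$ involves the joint law of at most $K$ steps, and $R\equiv0$ if
$K=0$. Our first result gives the order of $v$ for every walk satisfying
(S), including those for which (\ref{SRT}) is false.

\begin{Theorem}\label{th.order}
Under {\rm(S)}, there are positive constants $c$ and $C$ such that, for
all large $x$,
$$
c\Bigl(\frac{V(x)}{x}+R(x,x)\Bigr)\le v(x)\le
C\Bigl(\frac{V(x)}{x}+R(x,x)\Bigr).
$$
\end{Theorem}

Let $\mathfrak m$ be the density of the supremum over $[0,1]$ of the
limiting stable process.

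\begin{Theorem}\label{th.crit}
Under {\rm(S)}, the following statements are equivalent:

{\rm(i)} the relation {\rm(\ref{SRT})} holds;

{\rm(ii)} $a_n\P\{M_n=x\}-\mathfrak m(x/a_n)\to0$ as $n\to\infty$, uniformly
for $x/a_n$ in compact subsets of $(0,\infty)$;

{\rm(iii)} $R(x,\delta x)$ is negligible with respect to $V(x)/x$.
\end{Theorem}

The equivalence of (i) and (ii) is Wachtel's. We include its short proof
because the ingredients will be at hand.

\begin{Corollary}\label{cor.threshold}
Assume {\rm(S)}. If $\alpha(1+\rho)>1$, then {\rm(i)} and {\rm(ii)} hold.
If $\alpha(1+\rho)\le1$, they hold provided that, for some
$\lambda>1-\alpha(1+\rho)$,
\begin{equation}\label{holder}
\P\{y\le\xi\le y+b\}\le C(b/y)^\lambda\,\overline F(y)
\quad\mbox{for all }1\le b\le y .
\end{equation}
\end{Corollary}

Neither threshold can be lowered (Section \ref{s.examples}). For example,
the local limit theorem for the maximum holds for all symmetric walks of
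index $\alpha$ that satisfy (S) if and only if $\alpha>2/3$. The condition
$\alpha\rho>1/2$ covers no symmetric walk with $\alpha\le1$.

\begin{Remark}
If $K=1$, then (iii) is a condition on the single sum
$$
\sum_{b\in\D,\ b\le\delta x}\frac{V(b)A(b)}{b}\,\P\{|\xi-x|\le b\}.
$$
Only the order of magnitude of $V$ matters; for symmetric walks
$V\asymp\sqrt A$. Negligibility conditions on several large steps were
introduced in \cite{CD} for the Green function of a two-sided walk, and
(iii) is modelled on them. The separation of long and short paths goes
back to \cite{GL,D97}. The range $\alpha\ge1$ is included because it costs
nothing, but our main concern is $\alpha<1$. For ladder heights of
relatively stable walks see Uchiyama \cite{U}.
\end{Remark}

We turn to the setting of \cite{DFK}, where $\E\xi^-=\infty$ and $M$ is
finite. By Erickson's criterion \cite{E73}, the latter means that
\begin{equation}\label{erickson}
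\sum_{x\ge1}\frac{x}{m(x)}\,f(x)<\infty .
\end{equation}
Let $u$ be the renewal sequence of the negative parts of the steps, and
define $g$ by $g(0)=0$ and
$$
u(t)=\sum_{n\ge0}\P\{\xi_1^-+\cdots+\xi_n^-=t\},\qquad
g(x)=\sum_{t\ge0}f(x+t)\,u(t),\quad x\ge1 .
$$

\begin{Definition}
An eventually positive, non-negative, summable sequence $c(x)$, $x\ge0$, is
{\em long-tailed} if $c(x+1)\sim c(x)$. It is {\em subexponential} if, in
addition, $c*c(x)\sim2c(x)\sum_yc(y)$. It is {\em almost decreasing} if
$\sup_{y\ge x}c(y)=O(c(x))$. The class of almost decreasing subexponential
sequences is denoted by $\Sd$.
\end{Definition}

This class is closed under asymptotic proportionality. It contains all
summable regularly varying sequences.

\begin{Theorem}\label{th.sup}
Let $\E\xi^-=\infty$ and let {\rm(\ref{erickson})} hold. Assume that the
support of $\xi^-$ has greatest common divisor $1$ and that
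\begin{equation}\label{feller}
\limsup_{x\to\infty}\frac{x\,\P\{\xi^->x\}}{m(x)}<1 .
\end{equation}
Then the following statements are equivalent:

{\rm(a)} $g\in\Sd$;

{\rm(b)} the sequence $\P\{M=x\}$ belongs to $\Sd$;

{\rm(c)} $g$ is long-tailed and almost decreasing, and
$\P\{M=x\}\sim g(x)$ as $x\to\infty$.
\end{Theorem}

The ratio in (\ref{feller}) never exceeds $1$. It tends to $1-\alpha$ if
$m$ is regularly varying with index $1-\alpha$, so all $\alpha\in(0,1]$ are
covered. When both tails are regularly varying, we can say exactly when
the asymptotics of \cite[Corollary 1]{DFK} may be differentiated.

\begin{Corollary}\label{cor.sup}
In the setting of Theorem {\rm\ref{th.sup}}, let $m$ and $\overline F$ be
regularly varying with indices $1-\alpha$ and $-\beta$, where
$0<\alpha\le1$ and $\beta\ge\alpha$. Then
\begin{equation}\label{local.M}
\P\{M=x\}\sim\frac{\Gamma(\beta+1-\alpha)}{\Gamma(\beta)\Gamma(2-\alpha)}\,
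\frac{\overline F(x)}{m(x)}
\end{equation}
if and only if $g(x)$ has the same asymptotics. Suppose also that
\begin{equation}\label{SRT.u}
u(t)\sim\frac{1}{\Gamma(\alpha)\Gamma(2-\alpha)\,m(t)},
\end{equation}
which by {\rm\cite{GL}} is automatic for $1/2<\alpha<1$. Then
{\rm(\ref{local.M})} holds if and only if
$\sum_{0\le t\le\delta x}f(x+t)/m(t+1)$ is negligible with respect to
$\overline F(x)/m(x)$.
\end{Corollary}

We do not treat non-lattice walks, and the case of a slowly varying left
tail is excluded by (\ref{feller}).

Section \ref{s.long} deals with the contribution of long paths to $v$.
Short paths are bounded from above in Section \ref{s.upper} and from below
in Section \ref{s.lower}. Theorems \ref{th.order} and \ref{th.crit} follow
in Section \ref{s.proofs}. Section \ref{s.variation} contains an estimate
for the variation of $u$, from which Theorem \ref{th.sup} is derived in
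Section \ref{s.sup}. Examples are collected in Section \ref{s.examples}.
The letters $c$ and $C$ denote positive constants that depend only on the
law of $\xi$ and may change from line to line. We use the uniform
convergence theorem, Karamata's theorem and Potter's bounds \cite{BGT}
without comment.

\section{Asymptotics for the contribution of long paths}\label{s.long}

The condition (S) is in force in Sections \ref{s.long}--\ref{s.proofs}.
We rely on the following known facts.

(F1) Gnedenko's theorem: $a_n\P\{S_n=x\}-\mathfrak s(x/a_n)\to0$ uniformly
in $x$. The stable density $\mathfrak s$ is bounded, continuous and
everywhere positive.

(F2) For $b\ge1$ (see \cite[Chapter XVII]{F}),
$$
|\E\{\xi;|\xi|\le b\}|\le Cb/A(b),\qquad
\E\{\xi^2;|\xi|\le b\}\le Cb^2/A(b).
$$

(F3) The non-increasing sequences $r_n=\sum_xv_n(x)$ and $q_n=\P\{M_n=0\}$
are regularly varying with indices $\rho-1$ and $-\rho$. Moreover,
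$nr_nq_n\to\pi^{-1}\sin\pi\rho$ and $V(a_n)\sim c_*nr_n$ for some $c_*>0$
(see \cite[Section 8.9]{BGT} and \cite{VW}).

(F4) The theorem of Vatutin and Wachtel \cite{VW}:
$a_nv_n(x)/r_n-\mathfrak p(x/a_n)\to0$ uniformly in $x\ge1$, where
$\mathfrak p$ is the density of the stable meander at time $1$. The
function $\mathfrak p$ is bounded and continuous, $\mathfrak m$ is
continuous on $(0,\infty)$, and (see \cite{DS})
\begin{equation}\label{density}
\mathfrak m(y)=\frac{\sin\pi\rho}{\pi}\int_0^1
s^{\rho-1-1/\alpha}(1-s)^{-\rho}\,\mathfrak p(ys^{-1/\alpha})\,ds .
\end{equation}

In particular, for $n\ge1$ and $b\ge1$,
\begin{equation}\label{basic}
v_n(x)\le Cr_n/a_n,\qquad \sum_{n\le A(b)}r_n\le CV(b).
\end{equation}
We measure the contribution of short paths by
$$
D(x,y)=\sum_{n\le A(y)}v_n(x).
$$

\begin{Lemma}\label{l.long}
For each $\delta>0$, the ratio $x\,(v(x)-D(x,\delta x))/V(x)$ has a finite
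limit $\lambda_\delta$ as $x\to\infty$. Moreover,
$\lambda_\delta\to\alpha\rho$ as $\delta\downarrow0$.
\end{Lemma}

\begin{proof}
The sequence $r_n/a_n$ is regularly varying with index
$\rho-1-1/\alpha<-1$, and $a_{[A(x)]}\sim x$. Hence (F3) and (F4) give the
convergence, with
$$
\lambda_\delta=\frac1{c_*}\int_{\delta^\alpha}^\infty
s^{\rho-1-1/\alpha}\,\mathfrak p(s^{-1/\alpha})\,ds .
$$
Summing over $X<x\le2X$, we get
$$
(2^{\alpha\rho}-1)\Bigl(1-\frac{\lambda_\delta}{\alpha\rho}\Bigr)
=\lim_{X\to\infty}\frac1{V(X)}\sum_{X<x\le2X}D(x,\delta x).
$$
The last sum lies between $0$ and
$\sum_{n\le A(2\delta X)}r_n\le CV(2\delta X)$. So the limit lies between
$0$ and $C\delta^{\alpha\rho}$.
\end{proof}

\section{Upper bounds for the contribution of short paths}\label{s.upper}

From now on, $b$, $d$ and $h$ run over $\D$. Let the steps arrive at the
points of an independent Poisson process $N(t)$ of rate $1$. Put
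$w_t(x)=\E v_{N(t)}(x)$ and $r(t)=\E r_{N(t)}$. We have
$\int_0^T\P\{N(t)=n\}\,dt=\P\{N(T)>n\}$, and this is at least $1/2$ for
$T\ge2(n+1)$. Therefore
\begin{equation}\label{poisson}
D(x,y)\le2\int_0^{4A(y)}w_t(x)\,dt .
\end{equation}
Since $r_n$ is non-increasing, Jensen's inequality and (\ref{basic}) give
\begin{equation}\label{int.r}
\int_0^{A(b)}r(t)\,dt=\E\sum_{n<N(A(b))}r_n\le\sum_{n\le A(b)}r_n\le CV(b).
\end{equation}

Let $I_1=[0,A(1))$ and $I_b=[A(b/2),A(b))$ for $b\ge2$. Put
$$
\Theta_b(x)=\sum_{k\ge0}\frac{(2A(b))^k}{k!}\,
\E\Bigl\{e^{-|x-S_k|/b};\ |\xi_1|>b,\ldots,|\xi_k|>b\Bigr\}.
$$

\begin{Lemma}\label{l.killed}
For all $b\in\D$, $t\in I_b$ and $x\ge1$,
$$
w_t(x)\le C\,\frac{V(b)}{b\,A(b)}\,\Theta_b(x).
$$
\end{Lemma}

\begin{proof}
Call a step small if its modulus is at most $b$, and large otherwise.
Small and large steps form independent marked Poisson processes, and the
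large ones arrive at rate $1/A(b)$. Let $Y_s$ be the sum of the small steps
that have arrived by time $s$. Let $B_s$ be the event that all successive
partial sums of these steps are positive. Put $Y^*=\sup_{s\le t}|Y_s|$.

The jumps of $Y/b$ are bounded by $1$. By (F2), its mean and variance are
bounded on $[0,A(b)]$. The formula for the exponential moments of a
compound Poisson process and Doob's inequality therefore give
\begin{equation}\label{expmom}
\E e^{2Y^*/b}\le C .
\end{equation}

With probability at least $1/e$, no large step arrives by time $t$. Hence,
for $s\le t$,
$$
\P\{B_s\}\le e\,r(s),\qquad \P\{Y_s=z\}\le e\,\P\{S_{N(s)}=z\}.
$$
It follows that $\sup_z\P\{Y_{t/4}=z\}\le C/b$. Indeed, this is trivial for
$b=1$, and for $b\ge2$ it follows from (F1) because $t\ge cA(b)$. If
$Y_{t/2}=z$, then one of the independent summands $Y_{t/4}$ and
$Y_{t/2}-Y_{t/4}$ has modulus at least $|z|/2$. So, by (\ref{expmom}),
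\begin{equation}\label{local.Y}
\P\{Y_{t/2}=z\}\le Cb^{-1}e^{-|z|/b}.
\end{equation}

Next we show that
\begin{equation}\label{weighted}
\E\{e^{|Y_{t/2}|/b};B_s\}\le Cr(s),\qquad s\le t/2 .
\end{equation}
Choose a constant $L$ with $\P\{Y^*\ge Lb\}\le1/2$. Let $\eta$ be the
minimum of $s$ and the first time at which $Y$ exceeds $Lb$. On $B_\eta$ we
have $0\le Y_\eta\le(L+1)b$. By the strong Markov property at $\eta$, the
left side of (\ref{weighted}) is at most
$e^{L+1}\P\{B_\eta\}\E e^{Y^*/b}$. By the same property,
$\P\{B_s\}\ge\P\{B_\eta\}/2$. This proves (\ref{weighted}).

Applying (\ref{local.Y}) to $Y_t-Y_{t/2}$ and then using (\ref{weighted}),
we obtain
$$
\P\{Y_t=z,\ B_s\}\le Cb^{-1}e^{-|z|/b}\,r(s),\qquad s\le t/2 .
$$
Now condition on the large steps in $[0,t]$. If there are $k$ of them,
the first arrives at a time $\zeta_k$ which is independent of their sizes
and has density at most $k/t$. We put $\zeta_0=\infty$. If the whole walk
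stays positive, then $B_{\zeta_k\wedge t/2}$ occurs. Hence
$$
w_t(x)\le\frac Cb\sum_{k\ge0}\frac{t^k}{k!}\,
\E\Bigl\{e^{-|x-S_k|/b};\ |\xi_1|>b,\ldots,|\xi_k|>b\Bigr\}\,
\E r(\zeta_k\wedge t/2).
$$
For $b\ge2$, the monotonicity of $r$ and (\ref{int.r}) give
$$
\E r(\zeta_k\wedge t/2)\le\frac{k+2}{t}\int_0^tr(s)\,ds
\le C2^k\,\frac{V(b)}{A(b)} .
$$
For $b=1$ the resulting bound is trivial, since $r\le1$. It remains to use
$t\le A(b)$.
\end{proof}

The series $\Theta_b$ involves arbitrarily many large steps. The next lemma
reduces their number to $K$ by passing to coarser scales. Put
$\overline\Lambda_h(x)={\bf I}\{x\le h\}+\Lambda_h(x)$, and note that
$\overline\Lambda_h\le K+1$.

\begin{Lemma}\label{l.reduction}
For all $b\in\D$ and $x\ge1$,
$$
\Theta_b(x)\le C\sum_{h\ge b}\Bigl(\frac{A(b)}{A(h)}\Bigr)^{K+1}
\overline\Lambda_h(x).
$$
\end{Lemma}

\begin{proof}
Given $k$ steps that exceed $b$ in modulus, let $d\ge b$ be the smallest
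scale which is exceeded by at most $K$ of them. Let $j\le K$ be the number
that exceed $d$, and put $l=k-j$. If $d=b$, then $l=0$. If $d>b$, then at
least $n=K+1-j$ of the other $l$ steps exceed $d/2$.

By symmetry we may place the $j$ steps first, at the cost of the factor
$\binom kj$. Then $e^{-|x-S_k|/b}\le e^le^{-|x-S_j|/d}$. For $d>b$, the
other steps contribute at most
$$
\sum_{l\ge n}\frac{(2eA(b))^l}{l!}\binom ln\,
\frac{1}{A(d/2)^n\,A(b)^{l-n}}\le C\Bigl(\frac{A(b)}{A(d)}\Bigr)^{K+1-j}.
$$
Consequently,
\begin{equation}\label{step1}
\Theta_b(x)\le C\sum_{d\ge b}\Bigl(\frac{A(b)}{A(d)}\Bigr)^{K+1}
\sum_{j=0}^KA(d)^j\,
\E\Bigl\{e^{-|x-S_j|/d};\ |\xi_1|>d,\ldots,|\xi_j|>d\Bigr\}.
\end{equation}

Fix $d$, $j$ and values of $\xi_1,\ldots,\xi_j$. Let $d'\ge d$ be the
smallest scale with $|x-S_j|\le d'$, and let $L=2^K$. At least one of the
$K+1$ intervals $(L^id',L^{i+1}d']$, $0\le i\le K$, contains none of
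$|\xi_1|,\ldots,|\xi_j|$. Take such an $i$ and put $h=L^{i+1}d'$. The steps
of modulus at most $h$ have total modulus at most $KL^id'$. So the sum of
the remaining steps is within $(K+1)L^id'\le h$ of $x$. Also,
$$
e^{-|x-S_j|/d}\le e^{1-d'/(2d)}\le e^{1-\varepsilon h/d},\qquad
\varepsilon=L^{-K-1}/2 .
$$
Sum over $h$ and over the subset of steps exceeding $h$. Each step outside
this subset integrates to $A(d)\P\{|\xi|>d\}=1$, and $A(d)\le A(h)$. Hence
the inner sum in (\ref{step1}) is at most
$C\sum_{h\ge d}e^{-\varepsilon h/d}\,\overline\Lambda_h(x)$. Finally,
$A(h)/A(d)\le C(h/d)^2$, so
$\sum_{d\le h}A(d)^{-K-1}e^{-\varepsilon h/d}\le CA(h)^{-K-1}$.
\end{proof}

\begin{Lemma}\label{l.upper}
There is $\gamma>0$ such that, for all $x\ge1$ and $y\ge1$,
$$
D(x,y)\le C\sum_{h\in\D}\frac{V(h)}{h}\,
\min\{1,(y/h)^\gamma\}\,\overline\Lambda_h(x).
$$
\end{Lemma}

\begin{proof}
The interval $[0,4A(y)]$ is covered by the intervals $I_b$ with $b\le Cy$,
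and $I_b$ has length at most $A(b)$. By (\ref{poisson}) and Lemmas
\ref{l.killed} and \ref{l.reduction},
$$
D(x,y)\le C\sum_{h}\frac{\overline\Lambda_h(x)}{A(h)^{K+1}}
\sum_{b\le\min\{h,Cy\}}\frac{V(b)A(b)^{K+1}}{b}.
$$
The last summand is regularly varying in $b$ with index
$\alpha(K+1+\rho)-1$, which is positive by (\ref{K}). The claim follows,
with $\gamma$ equal to half of this index.
\end{proof}

\section{Lower bounds for the contribution of short paths}\label{s.lower}

\begin{Lemma}\label{l.local.lower}
There is an integer $T$ such that, for every $b\in\D$,
\begin{equation}\label{half}
\sum_{j\le TA(b)}\ \sum_{z\le b}v_j(z)\ge V(b)/2
\end{equation}
and, whenever $TA(b)\le n\le2TA(b)$, $x\ge1$ and $0\le z\le b$,
\begin{equation}\label{lower.S}
\P\{S_n=x-z\}\ge c\,\Lambda_b(x)/b .
\end{equation}
\end{Lemma}

\begin{proof}
By (\ref{basic}), the terms of $V(b)$ omitted from (\ref{half}) add up to
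at most
$$
Cb\sum_{j>TA(b)}r_j/a_j\le CT^{-\varepsilon}V(b)
$$
for some $\varepsilon>0$. So (\ref{half}) holds for large $T$.

Let $1\le k\le K$ and $n'=n-k$. If $T$ is large enough, then (F1) gives
$\P\{S_{n'}=w\}\ge c_1/b$ for all $b\in\D$ and $|w|\le2b$. Fix such a $T$.
Let $Z$ be the number of steps among the first $n'$ that exceed $b$ in
modulus, so that $\E Z\le2T$. Split these $n'$ steps into two halves. If
$Z>2L$, then one half contains more than $L$ such steps, while the sum of
the other half takes any given value with probability at most $C/b$. Hence
$\P\{S_{n'}=w,Z>2L\}\le C/(Lb)$, and we may fix an integer $L$ such that
$$
\P\{S_{n'}=w,\ Z\le2L\}\ge c_1/(2b),\qquad |w|\le2b .
$$
Now count the $k$-element sets of steps exceeding $b$ in modulus, on the
event that $S_n=x-z$ and there are at most $2L+k$ such steps. This gives
$$
\binom{2L+k}{k}\P\{S_n=x-z\}\ge\binom nk\,
\P\Bigl\{|S_k-x|\le b<\min_{i\le k}|\xi_i|\Bigr\}\,\frac{c_1}{2b}.
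$$
Since $\binom nk\ge cA(b)^k$, summing over $k$ yields (\ref{lower.S}).
\end{proof}

\begin{Lemma}\label{l.lower}
For $1\le y\le x/2$, we have $R(x,y)\le C\,D(x,Cy)$.
\end{Lemma}

\begin{proof}
We start from the Spitzer--Baxter identity \cite[Chapter XVIII]{F}
\begin{equation}\label{baxter}
\sum_{n,x}v_n(x)s^n\zeta^x=
\exp\Bigl(\sum_{k\ge1}\frac{s^k}{k}\,\E\{\zeta^{S_k};S_k>0\}\Bigr).
\end{equation}
Differentiating in $\zeta$ and comparing coefficients, we get
$$
xv_n(x)=\sum_{k=1}^n\frac1k\sum_{z=0}^{x-1}(x-z)\,\P\{S_k=x-z\}\,v_{n-k}(z).
$$
Sum this over $n\le3TA(y)$. All terms are non-negative. For each $b\le y$,
keep those with $k\in J_b=[TA(b),2TA(b)]$, $n-k\le TA(b)$ and $z\le b$.
Each $k$ belongs to a bounded number of the intervals $J_b$. In addition,
$\sum_{k\in J_b}1/k\ge c$ and $x-z\ge x/2$. By Lemma \ref{l.local.lower},
$$
\sum_{n\le3TA(y)}v_n(x)\ge c\sum_{b\le y}\frac{\Lambda_b(x)}{b}\,V(b)
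=cR(x,y).
$$
Finally, $3TA(y)\le A(Cy)$ for a suitable $C$.
\end{proof}

\section{The strong renewal theorem for ladder heights and the local limit
theorem for the maximum}\label{s.proofs}

Since $\alpha\rho<1$, we have
\begin{equation}\label{geom}
\sum_{h\ge y}V(h)/h\le CV(y)/y,\qquad y\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th.order}]
Lemma \ref{l.long} gives $v(x)\le D(x,x)+CV(x)/x$. By Lemma \ref{l.upper}
and (\ref{geom}), $D(x,x)\le CR(x,x)+CV(x)/x$. This is the upper bound.

Lemma \ref{l.long} also gives $v(x)\ge cV(x)/x$ for large $x$. By Lemma
\ref{l.lower}, $v(x)\ge cR(x,x/2)$. Since
$R(x,x)-R(x,x/2)\le CV(x)/x$, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.crit}]
We show that each of the three statements is equivalent to the following:
\begin{equation}\label{D.negl}
D(x,\delta x)\ \mbox{ is negligible with respect to }\ V(x)/x .
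\end{equation}
For (i) this is Lemma \ref{l.long}.

By Lemma \ref{l.lower}, (\ref{D.negl}) implies (iii). Conversely, let
$0<\delta<\varepsilon<1$. Lemma \ref{l.upper} and (\ref{geom}) show that,
for large $x$,
$$
D(x,\delta x)\le CR(x,\varepsilon x)
+C\,\frac{(\delta/\varepsilon)^\gamma}{\varepsilon}\,\frac{V(x)}{x}.
$$
Divide by $V(x)/x$, and let $x\to\infty$, $\delta\to0$ and
$\varepsilon\to0$, in this order. Thus (iii) implies (\ref{D.negl}).

It remains to consider (ii). Let $x/a_n\to y\in(0,\infty)$ and
$0<\delta<1/2$. Split the second sum in (\ref{duality}) at $k=\delta n$. By
(F3) and (F4), $a_n\sum_{\delta n<k\le n}v_k(x)q_{n-k}$ converges to the
right side of (\ref{density}) with the integral restricted to $(\delta,1)$.
This limit increases to $\mathfrak m(y)$ as $\delta\downarrow0$. For
$k\le\delta n$ we have $q_n\le q_{n-k}\le Cq_n$, and
$a_nq_n\asymp x/V(x)$ by (F3). So, with constants independent of $\delta$,
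$$
a_n\sum_{k\le\delta n}v_k(x)q_{n-k}\asymp
\frac{x}{V(x)}\sum_{k\le\delta n}v_k(x).
$$
Since $n\sim y^{-\alpha}A(x)$, (\ref{D.negl}) implies (ii). For the
converse, take $n=[A(x)]$, so that $y=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.threshold}]
If $\alpha(1+\rho)>1$, then $K=0$ and (iii) is trivial.

Otherwise, let $b\le x/(4K)$ and $k\le K$. If $|S_k-x|\le b$, then some step
is at least $x/(2K)$. Given the other steps, it lies in a fixed interval of
length $2b$. By (\ref{holder}), this has probability at most
$C(b/x)^\lambda/A(x)$. The other steps exceed $b$ in modulus with
probability $A(b)^{1-k}$. Hence
$\Lambda_b(x)\le C(b/x)^\lambda A(b)/A(x)$. The function
$V(b)A(b)b^{\lambda-1}$ is regularly varying with positive index. Therefore
$R(x,\delta x)\le C\delta^\varepsilon V(x)/x$ for some $\varepsilon>0$ and
all small $\delta$.
\end{proof}

\section{The variation of a renewal sequence in the infinite mean
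case}\label{s.variation}

The hypotheses of Theorem \ref{th.sup} are assumed in this section and the
next. Put $Q(x)=x/m(x)$, and let $u(t)=0$ for $t<0$. The function $Q$ is
non-decreasing, $Q(2x)\le2Q(x)$ and $\P\{\xi^->x\}\le1/Q(x)$. By
(\ref{feller}), there are $c_0>0$ and $x_0\ge1$ such that
\begin{equation}\label{trunc}
\E\{\xi^-;\xi^-\le x\}=m(x)-x\P\{\xi^->x\}\ge c_0m(x),\qquad x\ge x_0 .
\end{equation}
Equivalently, $(\log Q)'(x)\ge c_0/x$ for $x\ge x_0$. Hence
\begin{equation}\label{increase}
Q(Lx)\ge cL^{c_0}Q(x),\qquad L\ge1,\ x\ge1 .
\end{equation}

The next lemma takes the place of the strong renewal theorem, which may
fail for $u$. For general renewal sequences its conclusion is false even
when $y=1$; see the discussion of Ibragimov's counterexample in \cite{GT}.

\begin{Lemma}\label{l.variation}
For every integer $y\ge1$,
$$
\sum_{t\in{\bf Z}}|u(t)-u(t-y)|\le C\,\frac{y}{m(y)} .
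$$
For $0<|\theta|\le\pi$, the Fourier series of this sequence is
$$
\sum_t(u(t)-u(t-y))e^{it\theta}=\frac{1-e^{iy\theta}}{\psi(\theta)},
\qquad\mbox{where }\ \psi(\theta)=1-\E e^{i\theta\xi^-}.
$$
\end{Lemma}

\begin{proof}
For a function $G$ on the circle $[-\pi,\pi]$, let $\|G\|$ be the sum of
the moduli of its Fourier coefficients. This norm is submultiplicative. If
$G$ is continuously differentiable and vanishes outside a set of measure
$O(2^{-j})$, then
\begin{equation}\label{carlson}
\|G\|\le C\bigl(\sup|G|+2^{-j}\sup|G'|\bigr).
\end{equation}
This follows from the Cauchy--Schwarz inequality with weights
$1+4^{-j}n^2$ and Parseval's identity.

{\it Step 1: a lower bound for $|\psi|$.} Let $x=1/|\theta|\ge x_0$. We have
$\sin s\ge s/2$ on $[0,1]$ and $\sin^2s\le2(1-\cos s)$. So (\ref{trunc}) and
the Cauchy--Schwarz inequality give
$$
|\psi(\theta)|\ge|\E\sin\theta\xi^-|\ge\frac{c_0}{2Q(x)}
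-\Bigl(\frac{2|\psi(\theta)|}{Q(x)}\Bigr)^{1/2}.
$$
Thus $|\psi(\theta)|\ge c/Q(1/|\theta|)$. This extends to all
$0<|\theta|\le\pi$, because by aperiodicity $\psi$ vanishes only at $0$.

{\it Step 2: a bound on each dyadic band.} Take a smooth function $\Phi$
equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\Phi_0\equiv1$,
$\Phi_j(\theta)=\Phi(2^j\theta)$ for $j\ge1$, and
$$
\phi_j=\Phi_j-\Phi_{j+1},\qquad
\widetilde\phi_j=\phi_{j-1}+\phi_j+\phi_{j+1}\quad(\phi_{-1}=0).
$$
Then $\sum_{j\ge0}\phi_j=1$ away from $0$. On the support of $\phi_j$ we
have $|\theta|\asymp2^{-j}$ and $\widetilde\phi_j=1$. Write $Q_j=Q(2^j)$ and
$m_j=m(2^j)$. By Step 1, $|\psi|\ge c_1/Q_j$ on this support.

Decompose $\psi=\psi_1+\psi_2$, where
$\psi_2(\theta)=\E\{1-e^{i\theta\xi^-};\xi^->L2^j\}$. By (\ref{increase}),
we can fix $L\ge1$ so that
$\|\psi_2\|\le2/Q(L2^j)\le c_1/(4Q_j)$ for all $j$. Then
$|\psi_1|\ge c_1/(2Q_j)$ on the support of $\phi_j$, and
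$|\psi_1'|\le m(L2^j)\le L2^j/Q_j$. By (\ref{carlson}),
$\|\phi_j\psi_1^{-n}\|\le Cn(2Q_j/c_1)^n$ for $n\ge1$. The expansion
$\phi_j/\psi=\sum_{n\ge0}(-\psi_2)^n\phi_j\psi_1^{-n-1}$ now shows that
\begin{equation}\label{band}
\|\phi_j/\psi\|\le CQ_j .
\end{equation}

{\it Step 3: linearization.} Put $\omega(\theta)=1-e^{i\theta}$. By
(\ref{carlson}), $\|\Phi_j\|\le C$ and
$\|\widetilde\phi_j\omega^n\|\le C2^{-jn}$ for $n=0,1,2$. For an integer
$k\ge0$, the function $1-e^{ik\theta}-k\omega$ equals $\omega^2$ times a
trigonometric polynomial of norm at most $k^2$. Hence
$$
\bigl\|\widetilde\phi_j\,(1-e^{ik\theta}-\min\{k,2^j\}\,\omega)\bigr\|
\le C4^{-j}\min\{k,2^j\}^2 .
$$
Averaging over $k=\xi^-$ gives
$\|\widetilde\phi_j(\psi-m_j\omega)\|\le C4^{-j}\int_0^{2^j}t\,dm(t)$.
Together with (\ref{band}), this yields
\begin{equation}\label{error}
\Bigl\|\frac{\phi_j\omega}{\psi}-\frac{\phi_j}{m_j}\Bigr\|
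=\frac1{m_j}\Bigl\|\frac{\phi_j}{\psi}\,
\widetilde\phi_j(m_j\omega-\psi)\Bigr\|
\le\frac{C}{2^jm_j^2}\int_0^{2^j}t\,dm(t).
\end{equation}

{\it Step 4: summation.} Let $2^J\le y<2^{J+1}$. For $\theta\ne0$,
$$
\frac{1-e^{iy\theta}}{\psi}=(1-e^{iy\theta})\sum_{j\le J}\frac{\phi_j}{\psi}
+\frac{1-e^{iy\theta}}{\omega}\Biggl[\sum_{j>J}
\Bigl(\frac{\phi_j\omega}{\psi}-\frac{\phi_j}{m_j}\Bigr)
+\sum_{j>J}\frac{\phi_j}{m_j}\Biggr].
$$
The first term has norm at most $CQ(y)$, by (\ref{band}) and
(\ref{increase}). The factor in front of the bracket is a trigonometric
polynomial of norm $y$. By (\ref{error}), the first series in the bracket
converges in norm, and its norm is at most
$$
C\int_0^\infty\frac{dm(t)}{m(\max\{t,y\})^2}=\frac{2C}{m(y)}.
$$
For $\theta\neq0$ the second series equals
$$
\frac{\Phi_{J+1}}{m_{J+1}}-\sum_{j>J+1}\Phi_j
\Bigl(\frac1{m_{j-1}}-\frac1{m_j}\Bigr),
$$
whose norm is also at most $C/m(y)$.

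So $(1-e^{iy\theta})/\psi$ is the Fourier series of a sequence $w$ with
$\sum_t|w(t)|\le CQ(y)$. Multiplying by $\psi$, we get
$$
w(t)={\bf I}\{t=0\}-{\bf I}\{t=y\}+\E w(t-\xi^-).
$$
Iterate this equation. Since $w(t)\to0$ as $t\to-\infty$, we obtain
$w(t)=u(t)-u(t-y)$.
\end{proof}

\section{The local asymptotics for the distribution of the
supremum}\label{s.sup}

Let $p=\P\{M=0\}$. Let $\chi(x)$ be the probability that the first strict
ascending ladder height exists and equals $x$. Then $\sum_x\chi(x)=1-p$ and
\begin{equation}\label{geometric}
\P\{M=x\}=p\sum_{n\ge0}\chi^{*n}(x).
\end{equation}
We first show that each of $\chi$ and $g$ is an absolutely convergent
moving average of the other. Factorization in the Wiener algebra is a
classical tool when the mean is finite (see \cite{Bor}). Lemma
\ref{l.variation} makes it available here.

\begin{Lemma}\label{l.factor}
There are absolutely summable sequences $\mu$ and $\mu'$, with sums $p$ and
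$1/p$, such that for all $x\ge1$
$$
\chi(x)=\sum_{t\ge0}\mu(t)\,g(x+t),\qquad
g(x)=\sum_{t\ge0}\mu'(t)\,\chi(x+t).
$$
\end{Lemma}

\begin{proof}
Write $\widehat w(\theta)=\sum_xw(x)e^{ix\theta}$ and
$\varphi(\theta)=\E e^{i\theta\xi}$. Define
$$
\kappa(x)=\sum_{y\ge1}f(y)\,\bigl(u(y-x)-u(-x)\bigr),\qquad x\in{\bf Z}.
$$
Then $\kappa(x)=g(x)$ for $x\ge1$. By Lemma \ref{l.variation} and
(\ref{erickson}), $\kappa$ is absolutely summable, and
$$
1-\widehat\kappa(\theta)
=1+\frac{\sum_{y\ge1}f(y)(1-e^{iy\theta})}{\psi(-\theta)}
=\frac{1-\varphi(\theta)}{\psi(-\theta)},\qquad 0<|\theta|\le\pi .
$$
Since $\E\xi^-=\infty$, the renewal theorem gives $u(t)\to0$. Hence
$\sum_t(u(t)-u(t-y))=0$ for each $y$, and $\widehat\kappa(0)=0$.

By aperiodicity,
${\rm Re}(1-\varphi(\theta))\ge{\rm Re}\,\psi(-\theta)\ge c\theta^2$. So
$1-\widehat\kappa$ takes no values in $(-\infty,0]$. By the Wiener--L\'evy
theorem, the principal branch of $-\log(1-\widehat\kappa)$ equals
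$\widehat\ell$ for an absolutely summable sequence $\ell$. For
$\theta\neq0$,
$$
\widehat\ell(\theta)=-\log(1-\varphi(\theta))+\log\psi(-\theta).
$$
For $1/2\le s<1$, the functions $\log(1-s\varphi)$ are dominated by the
integrable function $C(1+|\log|\theta||)$. Letting $s\uparrow1$, we see that
the $x$th Fourier coefficient of $-\log(1-\varphi)$ is
$\sum_n\P\{S_n=x\}/n$. The same argument, applied to the walk with steps
$-\xi^-$, shows that the coefficients of $\log\psi(-\theta)$ vanish for
$x\ge1$. Therefore $\ell(x)=\sum_n\P\{S_n=x\}/n$ for $x\ge1$.

By (\ref{baxter}), $\exp(-\sum_{x\ge1}\ell(x)e^{ix\theta})=1-\widehat\chi$.
Let $\ell_-$ be the restriction of $\ell$ to $x\le0$. We have shown that
$$
1-\widehat\chi=(1-\widehat\kappa)\,e^{\widehat\ell_-},\qquad
1-\widehat\kappa=(1-\widehat\chi)\,e^{-\widehat\ell_-}.
$$
Let $\mu(t)$ and $\mu'(t)$ be the coefficients of $e^{-it\theta}$ in
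$e^{\widehat\ell_-}$ and $e^{-\widehat\ell_-}$. They are absolutely summable
and vanish for $t<0$. Comparing the coefficients at $x\ge1$ gives the two
identities. Putting $\theta=0$ gives the two sums.
\end{proof}

We shall use the theorem of Chover, Ney and Wainger \cite{CNW}. Let $c$ be
a subexponential sequence with generating function $G$, and let $\Psi$ be
analytic in a domain containing $\{G(z):|z|\le1\}$. Then the $x$th
coefficient of $\Psi(G(z))$ equals $(\Psi'(G(1))+o(1))\,c(x)$.

\begin{proof}[Proof of Theorem \ref{th.sup}]
By Lemma \ref{l.factor} and dominated convergence,
\begin{equation}\label{chi.g}
\chi(x)\sim p\,g(x)
\end{equation}
as soon as one of $g$ and $\chi$ is long-tailed and almost decreasing.

Assume (a). Then $\chi\in\Sd$ by (\ref{chi.g}). The theorem just quoted,
with $\Psi(w)=p/(1-w)$, and (\ref{geometric}) give
$\P\{M=x\}\sim\chi(x)/p\sim g(x)$. So (b) and (c) hold.

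Assume (b). The function $\E z^M$ has no zeros in the closed unit disc,
and the generating function of $\chi$ is $1-p/\E z^M$. The same theorem,
with $\Psi(w)=1-p/w$, gives $\chi(x)\sim p\,\P\{M=x\}$. Hence
$\chi\in\Sd$, and (a) follows from (\ref{chi.g}).

Assume (c). By (\ref{chi.g}), $\chi$ is long-tailed and
$\P\{M=x\}\sim\chi(x)/p$. Keeping only those terms of the convolution in
which all summands but one are bounded, we get
$$
\liminf_{x\to\infty}\chi^{*n}(x)/\chi(x)\ge n(1-p)^{n-1}.
$$
Since $p\sum_nn(1-p)^{n-1}=1/p$, Fatou's lemma applied to
(\ref{geometric}) forces $\chi^{*2}(x)\sim2(1-p)\chi(x)$. So $\chi$ is
subexponential, and (a) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.sup}]
The sequences $g(x)$ and $\P\{M=x\}$ are summable. If either of them is
equivalent to the right side of (\ref{local.M}), then it is regularly
varying and so belongs to $\Sd$. The first assertion now follows from
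Theorem \ref{th.sup}.

Assume (\ref{SRT.u}). By regular variation, for each $\delta>0$,
$$
\sum_{t>\delta x}f(x+t)u(t)\sim\frac{\overline F(x)}{m(x)}\cdot
\frac{1}{\Gamma(\alpha)\Gamma(2-\alpha)}
\int_\delta^\infty\frac{\beta s^{\alpha-1}}{(1+s)^{\beta+1}}\,ds .
$$
As $\delta\downarrow0$, the integral increases to
$\Gamma(\alpha)\Gamma(\beta+1-\alpha)/\Gamma(\beta)$. So (\ref{local.M})
holds if and only if $\sum_{t\le\delta x}f(x+t)u(t)$ is negligible with
respect to $\overline F(x)/m(x)$. For a suitable $t_0$ and all $t\ge0$ we
have $cu(t)\le1/m(t+1)\le Cu(t+t_0)$. A shift of $x$ by $t_0$ does not
affect negligibility, so $u(t)$ may be replaced by $1/m(t+1)$.
\end{proof}

\section{Examples}\label{s.examples}

The first three examples use one construction. Start from a law for which
$f(x)$ is a multiple of a power of $x$ for $x\ge1$. Let $x_j=4^j$, and let
$\varepsilon_j\to0$ with $1/x_j\le\varepsilon_j\le1$. Move all the mass of
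$(x_j,(1+\varepsilon_j)x_j]$ to the point $x_j$. The tail $\overline F$ is
unchanged up to asymptotic equivalence, while
$f(x_j)\asymp\varepsilon_j\overline F(x_j)$.

\begin{Example}
Let $\alpha(1+\rho)<1$ and $0\le\lambda<\lambda'<1-\alpha(1+\rho)$. Start
from $f(\pm x)=c_\pm x^{-1-\alpha}$, $x\ge1$, with $c_+/c_-$ chosen to give
the positivity parameter $\rho$. Take $\varepsilon_j=x_j^{-\lambda'}$. The
new law satisfies (S) with the same $\alpha$ and $\rho$, and it satisfies
(\ref{holder}) with the exponent $\lambda$. However,
$$
v(x_j)\ge f(x_j)\asymp x_j^{-\alpha-\lambda'},\qquad
V(x_j)/x_j=x_j^{\alpha\rho-1+o(1)} .
$$
So $x_jv(x_j)/V(x_j)\to\infty$, and both thresholds in Corollary
\ref{cor.threshold} are sharp.
\end{Example}

\begin{Example}
Let $f(\pm x)=cx^{-1-\alpha}$ with $\alpha\le2/3$. Apply the construction
symmetrically on both half-lines, with $\varepsilon_j=j^{-1/2}$. Here
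$\rho=1/2$ and $K\ge1$. Since $\sum_n\P\{S_n=0\}/n<\infty$, the identity
(\ref{baxter}) gives $r_n\asymp n^{-1/2}$. Hence
$V(b)\asymp\sqrt{A(b)}\asymp b^{\alpha/2}$ by (F3). For each small fixed
$\delta$ and all large $j$,
$$
\frac{x_jR(x_j,\delta x_j)}{V(x_j)}\ge c\,\varepsilon_j
\sum_{b\in\D,\ b\le\delta x_j}(x_j/b)^{1-3\alpha/2}\ge c\sqrt j .
$$
By Theorem \ref{th.crit}, the local limit theorem for $M_n$ fails. This
includes the critical index $\alpha=2/3$.
\end{Example}

\begin{Example}
Take any left tail allowed in Corollary \ref{cor.sup}. On the right, start
from $f(x)=cx^{-1-\beta}$ with $\beta>\alpha$, and take
$\varepsilon_j=\min\{1,m(x_j)^{-1/2}\}$. The tail asymptotics of
\cite[Corollary 1]{DFK} remain valid. But $\P\{M=x_j\}\ge pf(x_j)$, which is
of larger order than $\overline F(x_j)/m(x_j)$. So, in contrast with the
finite mean case, regular variation of the tails does not imply
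(\ref{local.M}) for any $\alpha\in(0,1]$.
\end{Example}

\begin{Example}
In the setting of Theorem \ref{th.sup}, let $f(x)$ be regularly varying as
$x\to+\infty$, with no further assumption on the left tail. The properties
$f(x+1)\sim f(x)$ and $\sup_{y\ge x/2}f(y)=O(f(x))$ pass to $g$ term by
term. By dominated convergence, they imply that $g\in\Sd$. Therefore
$\P\{M=x\}\sim\sum_tf(x+t)u(t)$.
\end{Example}

\end{document}
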